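# One wave determines a nonlinear medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single solution of $u_{tt}-\Delta_g u+qu+\alpha u^m=0$ with $\alpha>0$, generated by an explicit source, determines the Riemannian metric $g$, the potential $q$ and the coefficient $\alpha$ along every first-arrival ray that reaches the detector. The solution need only be recorded for an arbitrarily short time after it arrives. We also prove that, in a nonlinear medium, one plane wave from one direction determines the nonlinearity together with either the sound speed or the potential. The corresponding linear fixed angle problems are open. On a Euclidean background, every smooth plane pulse determines a compactly supported power nonlinearity. For the defocusing cubic equation, one pulse that is switched off abruptly gives Lipschitz stability.

## 1. Introduction

Sá Barreto and Stefanov [SS1] sought to recover a nonlinear medium from waves of measurable size, without differentiating the measurement operator at zero. They recovered $\alpha$ in
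$$u_{tt}-\Delta u+\alpha(x)|u|^2u=0 \tag{1.1}$$
from plane waves of amplitude $h^{-1/2}$ and wavelength $h$, using every incident direction and the limit $h\to0$. We show that one wave is enough, and that a suitable single wave also determines the linear part of the equation.

### 1.1. Previously known results

*Nonlinear equations.* The method of [SS1] was extended in [SS2, NS], again with all directions and $h\to0$. Kurylev, Lassas and Uhlmann [KLU] showed that nonlinear interactions determine the conformal class of a Lorentzian metric; see also [LUW, HUZ, CLZ]. These results use infinite-dimensional families of sources. So do the single-receiver theorem of Tzou [Tz] and the Hölder stability theorem of [LLPT].

For the Kerr–Helmholtz equation on a known constant background, one incident direction determines the nonlinearity if a continuum of amplitudes and frequencies is used [ELLPT]. With finitely many waves, linearized uniqueness is known for the Westervelt equation [KR], and local uniqueness for a related damped model [Ka].

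*Linear equations.* Whether one plane wave determines a potential or a sound speed is a long-standing open problem [RS, ORS1]. Two opposite plane waves determine a potential [RS]. There are results for speeds close to a constant (see [MPS] and the survey in [ORS1]). Finitely many plane waves distinguish a metric from the Euclidean one [ORS1]. Together with "complementary" waves, they determine the leading coefficients under pseudoconvexity, no-caustics and spanning conditions [ORS2].

Other single-measurement theorems use nonvanishing initial data inside the medium [BK], or encode infinitely many point sources in one source [HLO].

### 1.2. New results

Throughout, the space dimension is $n\ge2$, $m\ge2$ is an integer, and coefficients are smooth, real and independent of time. A finite list of numbers $\kappa_i>2$ is *admissible* if it is algebraically independent over $\mathbb Q$. Almost every list is admissible. By the Lindemann–Weierstrass theorem, so is any initial part of $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$, where the radicands are the primes.

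**Riemannian media.** Let $(M,g)$ be a complete connected Riemannian manifold with boundary $S$. Put $\tau=d(\cdot,S)$, and let $\gamma_\eta$ be the inward unit normal geodesic from $\eta\in S$. A *ray* is a segment $\gamma_\eta|_{[0,\ell]}$ with $\tau(\gamma_\eta(\ell))=\ell$.

Fix an embedding $\iota:S\to\mathbb R^d$, an admissible list $(\kappa_{\nu,i})$ and $\varepsilon>0$. Consider
$$u_{tt}-\Delta_gu+qu+\alpha u^m=0,\qquad u|_{t<0}=0,\qquad u|_S=\sum_{\nu\in\mathbb N_0^d,\ |\nu|\le2}e^{\nu\cdot\iota(\eta)}\sum_{i=1}^3t_+^{\kappa_{\nu,i}}. \tag{1.2}$$
The boundary value matters only for $t<\varepsilon$.

In Theorems 1 and 2, a *wave* is a locally bounded solution of locally finite energy, defined for $t<\tau(x)+\varepsilon$. To avoid any existence hypothesis, one may replace $u^m$ by a globally Lipschitz function that equals $u^m$ near $0$. There is then a unique global solution of locally finite energy, and the proofs apply to it unchanged.

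For two media and an open set $U$ of detectors, the measurement hypothesis is
$$u_1(t,x)=u_2(t,x)\qquad\text{for }x\in U,\quad t<\min(\tau_1(x),\tau_2(x))+\varepsilon. \tag{1.3}$$

**Theorem 1 (metric, potential and nonlinearity).** *Let $(M_j,g_j,q_j,\alpha_j)$, $j=1,2$, have $\alpha_j>0$, the same boundary $S$, and a common open set $U$ of interior points. Suppose the waves (1.2) satisfy (1.3). If $\gamma_{1,\eta}|_{[0,\ell]}$ is a ray ending in $U$, then $\gamma_{2,\eta}|_{[0,\ell]}$ is a ray with the same endpoint, and in boundary normal coordinates*
$$g_1=g_2,\qquad q_1=q_2,\qquad \alpha_1=\alpha_2\qquad\text{on }[0,\ell)\times\{\eta\}.$$

There is no curvature, convexity or smallness assumption. In particular, if a bounded open set $\Omega$ has no cut point of $S$ in its closure and $\partial\Omega\subset U$, the wave determines $(\Omega,g,q,\alpha)$ up to isometry. The source $S$ may be an arbitrarily small sphere.

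**One plane wave.** Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$. Let $c>0$ and $\alpha\ge0$, with $c-1$, $q$ and $\alpha$ compactly supported in $\{z>0\}$. For an admissible triple, consider
$$c^{-2}u_{tt}-\Delta u+qu+\alpha u^m=0,\qquad u=\sum_{i=1}^3(t-z)_+^{\kappa_i}\quad\text{for }t\le0. \tag{1.4}$$
Here $S=\{z=0\}$, $g=c^{-2}dx^2$, and $\tau$ is the signed distance to $S$.

**Theorem 2 (fixed angle).** *Suppose two such media agree outside a compact set $K$ on which $\alpha_1>0$. Suppose also that $q_1=q_2$ or $c_1=c_2$. If (1.3) holds for an open set $U\subset\{z>0\}$, then $(c_1,q_1,\alpha_1)=(c_2,q_2,\alpha_2)$ on every ray of the first medium that ends in $U$.*

Thus the media coincide if $K\subset\Omega$ and $\partial\Omega\subset U$ for a bounded open $\Omega$ whose closure has no cut point for $c_1$. The last condition is automatic when $c_1\equiv1$. One plane wave front cannot determine all three coefficients (Remark 4.2).

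**Arbitrary pulses.** Let $\Box=\partial_t^2-\Delta$, $s=t-z$, $T>R+\varepsilon$, and $W_\sigma=\{s\le\sigma,\ t\le T\}$. Fix $l\in\{0,1,2\}$ and consider
$$\Box u+\partial_t^{\,l}\big(F(x,u)\big)=0,\qquad u=f(t-z)\ \text{ for }t\le-R,\qquad u=0\ \text{ for }s\le0. \tag{1.5}$$
Here $F$ is smooth, vanishes for $|x|\ge R$, and is $O(|u|^2)$. Either $u$ is real, or $u$ is complex and $F=F_0(x,|u|^2)u$ with $F_0$ smooth. This includes (1.1) and the undamped Westervelt equation. We measure on one of the sets
$$\{t=T,\ T-\varepsilon<z<T\}\qquad\text{or}\qquad\{z=R,\ R<t<R+\varepsilon\}. \tag{1.6}$$

**Theorem 3 (every pulse).** *Let $f\in C^\infty(\mathbb R)$ be any function with $\min\operatorname{supp}f=0$. Let $u_j\in C^\infty(W_\varepsilon)$ solve (1.5) with $F=F_j$. If $u_1=u_2$ on one of the sets (1.6), then $F_1(x,\cdot)$ and $F_2(x,\cdot)$ have the same Taylor series at $0$ for every $x$.*

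In particular, the measurement of [SS1] for one direction and one value of $h$ determines $\alpha$. This holds for real or complex waves of any nonzero amplitude.

**Theorem 4 (Lipschitz stability).** *Let $n\in\{2,3\}$ and $B=B(0,R)$. Let $f=f_0\mathbf 1_{(-\infty,s_0)}$, where $f_0$ is smooth, $\min\operatorname{supp}f_0=0$ and $f_0(s_0)\ne0$. Let $T>s_0+3R$, $\Sigma=(-R,T)\times\partial B$ and $\Gamma=\{s=s_0\}$. For each $A>0$ there is $C$ with the following property. If $0\le\alpha_j\in C_c^\infty(B)$ and $\|\alpha_j\|_{C^4}\le A$, the solutions of (1.1) equal to $f(t-z)$ for $t\le-R$ satisfy*
$$\|\alpha_1-\alpha_2\|_{L^2}\le C\sum_{|\beta|\le2}\|\partial_{t,x}^\beta(u_1-u_2)\|_{L^2(\Sigma\setminus\Gamma)}.$$

### 1.3. Method and scope

To leading order, the nonlinearity deforms the waveform by a flow whose clock is a weighted integral $b$ of $\alpha$ along the ray. This change of variable appears in [SS1, §5.2]. Our main observation is that the linear corrections do not commute with this flow. The transmitted wave therefore records the value of $b$ at which each correction occurred, which gives depth resolution along a single ray. The mechanism resembles the determination of a path by its iterated integrals [Ch].

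Theorems 3 and 4 use a different fact. At the leading edge of a smooth pulse, one extra power of the pulse is smaller than any fixed number of integrations of it.

Theorems 1 and 2 concern first-arrival rays only, and we claim no stability for them. They do not cover the time-dependent metrics of [KLU], and they do not settle the linear fixed angle problem.

## 2. Depth resolution along one ray

We write both (1.2) and (1.4) as
$$u_{tt}-\mathcal Au+\alpha u^m=0.$$
In the first case $\mathcal A=\Delta_g-q$. In the second, $\mathcal A=c^2(\Delta-q)$, and in this section $\alpha$ stands for $c^2\alpha$. The incoming signal on $S$ is $\sum_i\phi_i(\eta)t_+^{\kappa_i}$ with $\phi_i>0$, and each *pattern* $\phi$ occurs with three exponents.

Call a point *regular* if it is not in the cut locus of $S$. We use the following standard facts. The regular points form a dense open set, on which $(\tau,\eta)$ are smooth coordinates. A regular point with $\tau>0$ is the end of exactly one ray. All points of a ray, except possibly its endpoint, are regular. In case (1.4), the half-space $z\le0$ is regular, and we continue rays backwards into it.

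### 2.1. Expansion at the front

Put
$$s=t-\tau(x),\qquad X=2\nabla_g\tau,\qquad \Theta=\mathcal A\tau-\tau\mathcal A1,\qquad Js^\gamma=\frac{s^{\gamma+1}}{\gamma+1}.$$
Since $|d\tau|_g=1$, for a function $\mathbf u(s,x)$ we have
$$(\partial_t^2-\mathcal A)\big[\mathbf u(t-\tau(x),x)\big]=(X+\Theta)\partial_s\mathbf u-\mathcal A\mathbf u,$$
where $X$ and $\mathcal A$ on the right act with $s$ fixed.

Hence we define a formal series $\mathbf u=\sum_\gamma u_\gamma(x)s^\gamma$ on the regular set by
$$(X+\Theta)\mathbf u=J(\mathcal A\mathbf u-\alpha\mathbf u^m),\qquad \mathbf u|_S=\sum_i\phi_is^{\kappa_i}. \tag{2.1}$$
The exponents are the numbers $\sum n_i\kappa_i+j$ with $n_i,j\in\mathbb N_0$ and $\sum n_i\ge1$. The coefficient of $s^\gamma$ on the right involves only $u_{\gamma'}$ with $\gamma'\le\gamma-1$. Integration along rays therefore gives unique smooth coefficients. In case (1.4), $\mathbf u=\sum_i s^{\kappa_i}$ for $z\le0$.

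**Lemma 2.1.** *Every regular point $x_*$ with $\tau(x_*)>0$ has a neighborhood $O$ such that, for every $N\ge\max\kappa_i$,*
$$\Big\|u(\tau(x)+s,x)-\sum_{\gamma\le N}u_\gamma(x)s^\gamma\Big\|_{L^2((0,\sigma)\times O)}\le C_N\sigma^{N-1}\qquad\text{for small }\sigma.$$

*Proof.* By finite speed of propagation, $u=0$ for $t<\tau(x)$. As $\delta\downarrow0$, the compact sets
$$\{x:\ \max(\tau(x),0)+d(x,x_*)\le\tau(x_*)+\delta\}$$
decrease to the ray ending at $x_*$. Fix $\delta$ so that this set consists of regular points, and let
$$D_\sigma=\big\{0\le t<\min\big(\tau(x)+\sigma,\ \tau(x_*)+\delta-d(x,x_*)\big)\big\}.$$

The function $u^N=\sum_{\gamma\le N}u_\gamma s_+^\gamma$, taken to be zero for $s\le0$, is well defined and $C^2$ on $D_\sigma$. It has the same initial and boundary data there as $u$. By (2.1), it solves the equation with an error $O(s_+^{N-1})$.

So $u-u^N$ solves a linear wave equation with bounded potential, zero data and source $O(\sigma^{N-1})$. The set $D_\sigma$ lies under the graph of a 1-Lipschitz function. The energy inequality therefore holds on it with a constant independent of small $\sigma$. Take $O$ inside the ball of radius $\delta/4$ about $x_*$, and $\sigma<\delta/2$. ∎

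### 2.2. Moments

Fix a pattern $\phi$ and put $r=m-1$. Define $a>0$ and $b$ by
$$(X+\Theta)a=0,\quad a|_S=\phi;\qquad Xb=-\alpha a^r,\quad b|_S=0. \tag{2.2}$$
Let $Lv=a^{-1}\mathcal A(av)$, and set
$$G=|db|_g^2,\qquad Q=L1,\qquad H=Lb-Qb.$$
None of these objects depends on the exponents. The chain rule gives
$$L(b^j)=j(j-1)Gb^{j-2}+jHb^{j-1}+Qb^j. \tag{2.3}$$

Let $\kappa$ be one of the three exponents of $\phi$. The number $1$ and all the $\kappa_i$ are linearly independent over $\mathbb Q$. Hence the terms of $\mathbf u$ with exponent in $\mathbb N\kappa+\mathbb N_0$ form the solution of (2.1) with boundary value $\phi s^\kappa$. Write this solution as $a\mathbf v$. Then
$$X\mathbf v=(Xb)J(\mathbf v^m)+JL\mathbf v,\qquad \mathbf v|_S=s^\kappa. \tag{2.4}$$

Put
$$\mu=r\kappa+1,\qquad e_j=\kappa+j\mu,\qquad d_j=e_j+1.$$
The exponents in $\mathbf v$ are the distinct numbers $e_j+i$ with $i,j\ge0$.

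Write $[\,\cdot\,]_j$ for the coefficient of $\zeta^j$ in a power series. Define $P(\zeta)=\sum p_j\zeta^j$ and $\omega_j$ by
$$p_0=1,\qquad je_jp_j=[P^m]_{j-1},\qquad \omega_j=[mP^r]_j. \tag{2.5}$$
Comparing coefficients in (2.4), the coefficient of $s^{e_j}$ in $\mathbf v$ is $p_jb^j$. The coefficient $v_j$ of $s^{d_j}$ satisfies
$$d_jXv_j=(Xb)\sum_{i<j}\omega_{j-1-i}\,b^{j-1-i}v_i+p_jL(b^j),\qquad v_j|_S=0. \tag{2.6}$$

Fix $k\ge2$. Define $\rho_0,\dots,\rho_k$, which depend on $k$, by
$$\rho_0=1,\qquad i\,d_{k-i}\,\rho_i=-\sum_{j=0}^{i-1}\omega_j\rho_{i-1-j}, \tag{2.7}$$
and let
$$I_k=\sum_{j=0}^kd_j\rho_{k-j}b^{k-j}v_j.$$
When we compute $XI_k$ using (2.6), the coefficient of each $v_j$ vanishes by (2.7). Thus $XI_k=\sum_jp_j\rho_{k-j}b^{k-j}L(b^j)$. Integrating along the ray to $x_*$ and using (2.3), we get
$$I_k(x_*)=\sum_{j=0}^kp_j\rho_{k-j}\,\pi(j),\qquad \pi(j)=\frac12\int\big(j(j-1)Gb^{k-2}+jHb^{k-1}+Qb^k\big)\,d\tau. \tag{2.8}$$

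The polynomial $\pi$ has degree at most $2$ and does not depend on $\kappa$. The numbers $p_j,\rho_j$ are values of universal elements of $\mathbb Q(\kappa)$. The next lemma shows that the three integrals in (2.8) can be separated.

**Lemma 2.2.** *Let $k\ge2$, and let $\pi$ be a real polynomial of degree at most $2$. If $\sum_{j=0}^k\pi(j)p_j\rho_{k-j}$ vanishes as a rational function of $\kappa$, then $\pi=0$.*

*Proof.* First let $m=2$. Then $d_j=(j+1)(\kappa+1)$. At $\kappa=-1$, the $p_j$ are regular and equal to $(-1)^j$. By (2.7), $\rho_i$ has a pole of order exactly $i$ there. Hence $\pi(0)=\dots=\pi(k)=0$, and $\pi=0$.

Now let $m\ge3$, so that $r\ge2$. We examine three values of $\kappa$.

*(i) The zero of $e_k$.* Here $\kappa=-k/(kr+1)$, $\mu>0$, and all $d_j>0$. Also $e_j=(j-k)\mu<0$ for $j<k$. By induction, $p_j$ has sign $(-1)^j$ for $j<k$. So $[P^m]_{k-1}\ne0$, and $p_k$ has a simple pole. All other terms of the sum are regular. Therefore $\pi(k)=0$, and we may write $\pi(j)=(k-j)\lambda(j)$ with $\lambda$ affine.

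*(ii) The zero of $e_{k-1}$.* As in (i), $p_{k-1}$ has a simple pole, while $p_0,\dots,p_{k-2}$ and $\rho_0,\dots,\rho_{k-1}$ are regular. At this point $\rho_1=-m$. Modulo regular functions,
$$\omega_{k-1}=mr\,p_{k-1},\qquad \rho_k=-\frac{mr}{kd_0}\,p_{k-1}.$$
Taking the residue of the sum gives
$$\lambda(k-1)+\theta\lambda(0)=0,\qquad \theta=\frac r{d_0}=\frac{r}{1-\frac{k-1}{(k-1)r+1}}<\frac{r^2}{r-1}. \tag{2.9}$$

*(iii) The zero of $\mu$.* Here every $e_j$ equals $-1/r$ and every $d_j$ equals $(r-1)/r$. The recursions say that $P'=-rP^m$, and that the $\rho_i$ are the Taylor coefficients of the solution of $\rho'=-\frac{mr}{r-1}P^r\rho$ with $\rho(0)=1$. Hence
$$P=(1+r^2\zeta)^{-A},\qquad \rho=(1+r^2\zeta)^{-B},\qquad A=\frac1r,\quad B=\frac{r+1}{r(r-1)}.$$
The vanishing of the sum reads
$$\lambda(0)\,[P\rho']_{k-1}+\frac{\lambda(k-1)-\lambda(0)}{k-1}\,[P'\rho']_{k-2}=0.$$
We have $P'\rho'=\frac A{A+B+1}(P\rho')'$ and $[P\rho']_{k-1}\ne0$. Therefore $A\lambda(k-1)+(B+1)\lambda(0)=0$, that is,
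$$\lambda(k-1)+\frac{r^2+1}{r-1}\,\lambda(0)=0.$$
Comparison with (2.9) gives $\lambda(0)=\lambda(k-1)=0$, so $\lambda=0$. ∎

**Proposition 2.3.** *Suppose two media with $\alpha_j\ge0$ satisfy (1.3), and $x_*\in U$ is regular for both. Fix a pattern. Then $\tau_1=\tau_2$, $a_1=a_2$ and $b_1=b_2$ near $x_*$.*

*Moreover, let $x_j$ be an interior point of the ray of medium $j$ ending at $x_*$. If $\alpha_j(x_j)>0$ and $b_1(x_1)=b_2(x_2)$, then each of*
$$\frac G{Xb},\qquad \frac H{Xb},\qquad \frac Q{Xb}$$
*takes the same value at $x_1$ for the first medium as at $x_2$ for the second.*

*Proof.* The wave $u_j$ vanishes for $t<\tau_j$, and the lowest coefficient of its expansion is positive. By Lemma 2.1 and (1.3), $\tau_1=\tau_2$ near $x_*$. The lemma then shows, by induction on $\gamma$, that all the coefficients $u_\gamma$ agree near $x_*$. These include $a$, $ab/e_1$ and $av_j$. So $a$, $b$ and $I_k$ agree, for each of the three exponents of the pattern.

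By Lemma 2.2, the three rational functions $R_i(\kappa)=\sum_jj^ip_j\rho_{k-j}$, $i=0,1,2$, are linearly independent. Hence $\det\big(R_i(\kappa_{i'})\big)$ is a nonzero element of $\mathbb Q(\kappa_1,\kappa_2,\kappa_3)$. It does not vanish at an admissible triple. By (2.8), the two media have the same polynomial $\pi$ for every $k\ge2$.

Thus $\int Yb^k\,d\tau$ agrees for the two rays, for all $k\ge2$ and $Y\in\{G,H,Q\}$. By the Weierstrass theorem, so does $\int Yb^2\psi(b)\,d\tau$ for every continuous $\psi$.

Along each ray $b_j$ is nonincreasing. At $x_j$ it is negative and has nonzero derivative, so it takes the value $b_j(x_j)$ only once. Letting $\psi$ approach the Dirac mass at this value proves the claim. ∎

## 3. Proof of Theorem 1

First let $x_*\in U$ be regular for both media. Let $a,b,Q$ refer to the pattern $1$, and use a subscript $\nu$ for the pattern $e^{\nu\cdot\iota}$. Since $X\eta=0$, (2.2) gives
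$$a_\nu=e^{\nu\cdot\iota(\eta)}a,\qquad b_\nu=e^{r\nu\cdot\iota(\eta)}b.$$
The ratios $a_\nu/a$ determine $\eta$. By Proposition 2.3, the two media therefore have the same functions $\tau,\eta,b$ near $x_*$.

Put $\ell=\tau(x_*)$, and let $\Lambda\subset S$ be a small neighborhood of $\eta(x_*)$. Since $Xb<0$, we may use $(b,\eta)$ as coordinates on the tube $(0,\ell)\times\Lambda$ in each medium. Their range, $\{b(\ell,\eta)<b<0\}$, is the same for both. We compare the media in these coordinates.

By Proposition 2.3, the function
$$e^{-r\nu\cdot\iota}\,\frac{G_\nu}{|Xb_\nu|}=\frac{\big|db+rb\,d(\nu\cdot\iota)\big|_g^2}{|Xb|}$$
is the same for both media whenever $\nu\in\mathbb N_0^d$ and $|\nu|\le2$. The right side is a polynomial of degree at most $2$ in $\nu$. It is therefore the same for every $\nu\in\mathbb R^d$.

Since $b\ne0$ and $\iota$ is an immersion, the covectors $db+rb\,d(\nu\cdot\iota)$ fill the affine hyperplane $db+T^*_\eta S$. A quadratic form is determined by its values on this hyperplane. Hence the two media have the same metric
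$$\tilde g=|Xb|\,g.$$

Now $\partial_b=X/(Xb)$ and $|X|_g=2$, so $\tilde g(\partial_b,\partial_b)=4/|Xb|$. Thus $Xb$ and $g$ agree. So does $\tau=\int_0^b2\,db/(Xb)$. Therefore $g$ and $b$ agree in the coordinates $(\tau,\eta)$.

The function $a$ is determined by $g$, because $\Theta=\Delta_g\tau$. The function $Q$ agrees by Proposition 2.3. Finally,
$$\alpha=-a^{-r}Xb,\qquad q=a^{-1}\Delta_ga-Q.$$
This proves the theorem for the ray ending at $x_*$.

Now take any ray $\gamma_{1,\eta}|_{[0,\ell]}$ ending in $U$. For $\ell'<\ell$ close to $\ell$, the point $\gamma_{1,\eta}(\ell')$ lies in $U$ and is regular for $g_1$. It is a limit of points regular for both media, whose common coordinates converge to $(\ell',\eta)$. Limits of rays are rays. The conclusion follows by continuity on letting $\ell'\uparrow\ell$. ∎

## 4. Proof of Theorem 2

There is now only one pattern. We compensate with unique continuation for an elliptic system coupled to a transport equation.

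**Lemma 4.1.** *Near $x_0\in\mathbb R^n$, let $\varphi$ be a smooth function and $Z$ a smooth vector field with $Z\varphi(x_0)\ne0$. Let $W,Y$ be smooth vector-valued functions that vanish on $\{\varphi>\varphi(x_0)\}$ and satisfy*
$$|\Delta W|+|ZY|\le C(|W|+|\nabla W|+|Y|).$$
*Then $W$ and $Y$ vanish near $x_0$.*

*Proof.* Let $\psi=\exp\big(\lambda(\varphi-|x-x_0|^2)\big)$, with $\lambda$ large and fixed. The classical Carleman estimate [Hö, Ch. VIII] states that
$$\sigma^3\|e^{\sigma\psi}h\|^2+\sigma\|e^{\sigma\psi}\nabla h\|^2\le C\|e^{\sigma\psi}\Delta h\|^2$$
for large $\sigma$ and smooth $h$ supported in a small ball about $x_0$. The identity
$$\int e^{2\sigma\psi}h\,Zh=-\int\big(\sigma Z\psi+\tfrac12\operatorname{div}Z\big)e^{2\sigma\psi}h^2$$
also gives $\sigma\|e^{\sigma\psi}h\|\le C\|e^{\sigma\psi}Zh\|$.

Apply these estimates to $\chi W$ and $\chi Y$, where the cutoff $\chi$ equals $1$ near $x_0$. Add them and absorb the lower-order terms. The remaining terms contain derivatives of $\chi$, and are supported where $\psi\le\psi(x_0)-\delta$ for some $\delta>0$. Letting $\sigma\to\infty$ proves the lemma. ∎

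We return to the notation of (1.4), with Euclidean gradients. The eikonal equation and (2.2) become
$$c=|\nabla\tau|^{-1},\qquad \alpha=-2a^{-r}\nabla\tau\cdot\nabla b,\qquad \Delta\tau=-2a^{-1}\nabla a\cdot\nabla\tau. \tag{4.1}$$
Also,
$$\frac H{Xb}=\frac{\Delta b+2a^{-1}\nabla a\cdot\nabla b}{2\nabla\tau\cdot\nabla b},\qquad \frac Q{Xb}=\frac{a^{-1}\Delta a-q}{2\nabla\tau\cdot\nabla b}. \tag{4.2}$$

As in Section 3, it suffices to treat a ray whose endpoint $x_*\in U$ is regular for both media. Put $\ell=\tau(x_*)$. We now label rays by their *endpoints*. Choose coordinates $\eta$, with $|\eta|<\delta$, on the common surface $\{\tau=\ell\}$ near $x_*$. Extend them to functions $\eta_j$ that are constant along the rays of medium $j$. This gives tubes
$$\mathcal T_j=\{-\infty<\tau_j<\ell,\ |\eta_j|<\delta\}.$$

Let $\Psi_j=(\tau_j,a_j,b_j,\eta_j)$. Let $\mathcal O$ be the set of points of $\mathcal T_1\cap\mathcal T_2$ near which $\Psi_1=\Psi_2$. For small $\delta$, Proposition 2.3 shows that $\mathcal O$ contains $\mathcal T_1\cap\{\tau_1>\ell-\delta\}$. We claim that $\mathcal O=\mathcal T_1$.

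Suppose not. The function
$$\varphi=\tau_1-(\delta^2-|\eta_1|^2)^{-1}$$
has compact superlevel sets in $\mathcal T_1\setminus\mathcal O$. It therefore attains its maximum on that set at some point $x_0$.

The part of the ray beyond $x_0$ lies in $\mathcal O$, so it is also part of the ray of the second medium with the same label. Hence $x_0\in\mathcal T_2$. Moreover $\Psi_1=\Psi_2$ on $\{\varphi>\varphi(x_0)\}$. There are two cases.

*Case 1: $x_0\notin K$.* The coefficients agree near $x_0$. Rays with the same label, close to $\eta_1(x_0)$, agree slightly beyond $x_0$, and so do $a_j$ and $b_j$ along them. Uniqueness for the geodesic and transport equations gives $x_0\in\mathcal O$, a contradiction.

*Case 2: $x_0\in K$.* By (4.1) and continuity, $\alpha_2(x_0)=\alpha_1(x_0)>0$. So both maps $(b_j,\eta_j)$ are coordinates near $x_0$, and they take the same value at $x_0$. Apply Proposition 2.3 to each ray of the tubes. By (4.2), there are smooth functions $\mathsf h,\mathsf q$, *the same for both media*, such that near $x_0$
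$$\begin{aligned}\Delta b&=-2a^{-1}\nabla a\cdot\nabla b+2(\nabla\tau\cdot\nabla b)\,\mathsf h(b,\eta),\\ \Delta a&=qa+2a(\nabla\tau\cdot\nabla b)\,\mathsf q(b,\eta).\end{aligned} \tag{4.3}$$

Suppose $q_1=q_2$. Take
$$W=(\tau_1-\tau_2,\ a_1-a_2,\ b_1-b_2),\qquad Y=\eta_1-\eta_2,\qquad Z=\nabla\tau_1.$$
Subtract the two copies of (4.3) and of the last equation of (4.1). Since $ZY=-\nabla(\tau_1-\tau_2)\cdot\nabla\eta_2$ and $Z\varphi>0$, Lemma 4.1 applies.

Suppose instead that $c_1=c_2$. Then $\tau$, $a$ and $\eta$ already agree. By the first equation of (4.3), the lemma applies to $W=b_1-b_2$ and $Y=0$.

Either way $x_0\in\mathcal O$, a contradiction.

Thus $\Psi_1=\Psi_2$ on $\mathcal T_1$. By (4.1), $c$ and $\alpha$ agree there. By (4.3), $q$ agrees on $K\cap\mathcal T_1$, and it agrees off $K$ by hypothesis. ∎

**Remark 4.2.** The assumption that $c$ or $q$ is common to the two media cannot be dropped.

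Let $D\Subset\{z>0\}$ be a unit ball centered on the $z$-axis. Take $c_1=1$ and $q_1=0$. Let $\alpha_1$ be independent of $y$ for $|y|\le3$ and equal to $1$ near $\bar D$. For $|y|\le2$ and small $t-z$, the wave is a function $v(t,z)$.

Let $\tau=z+\chi$, where $0\ne\chi\in C_c^\infty(D)$ is small and odd about the equatorial plane of $D$. Solve $\operatorname{div}(a^2\nabla\tau)=0$ with $a=1$ for $z\le0$. By symmetry, $a=1$ outside $D$. Change the medium in $D$ to
$$c_2=|\nabla\tau|^{-1},\qquad q_2=a^{-1}\Delta a,\qquad \alpha_2=c_2^{-2}a^{-r}.$$
Direct substitution shows that, near the front, the new wave is $a\,v(t,\tau)$ in $D$ and is unchanged outside $D$.

## 5. Proof of Theorem 3

For a function of one variable, put $\|\phi\|_\sigma=\sup_{s\le\sigma}|\phi(s)|$.

**Lemma 5.1.** *Let $\phi$ be smooth with $\min\operatorname{supp}\phi=0$. Let $p\in L^2(\mathbb R^n)$ and $E\in L^2(W_\varepsilon)$ vanish for $|x|>R$. Suppose that for some $\theta>0$ and all small $\sigma>0$,*
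$$\|E\|_{L^2(W_\sigma)}\le C\|\phi\|_\sigma^{1+\theta}.$$
*Let $w$ solve $\Box w=p(x)\phi(s)+E$ in $W_\varepsilon$, with $w=0$ for $t\le-R$. If $w$ vanishes on one of the sets (1.6), then $p=0$.*

*Proof.* Suppose $p\ne0$, and take Fourier transforms in $y$. Choose $\xi\ne0$ with $\hat p(\xi,\cdot)\ne0$. This function has compact support, so there is a least $k$ such that
$$m_k:=\int z^k\hat p(\xi,z)\,dz\ne0.$$

The forward fundamental solution of $\partial_t^2-\partial_z^2+|\xi|^2$ is $\frac12J_0\big(|\xi|\sqrt{t^2-z^2}\big)\mathbf 1_{\{t>|z|\}}$, where the Bessel function satisfies $|J_0|\le1$. For $R\le z_0\le T-\sigma$, it follows that
$$2\hat w(z_0+\sigma,\xi,z_0)=\int_0^\sigma\mathcal K(\sigma-s)\phi(s)\,ds+O\big(\|\phi\|_\sigma^{1+\theta}\big), \tag{5.1}$$
where
$$\mathcal K(\varrho)=\sum_{j\ge0}\frac{(-|\xi|^2\varrho/4)^j}{(j!)^2}\int(\varrho+2z_0-2z)^j\,\hat p(\xi,z)\,dz.$$

The terms with $j<k$ vanish identically. So $\mathcal K$ vanishes to order $k$ at $0$, and
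$$\mathcal K^{(k)}(0)=\frac{(|\xi|^2/2)^k}{k!}\,m_k\ne0.$$
Let $\Phi$ be the $(k+1)$-fold primitive of $\phi$ that vanishes for $s\le0$. The integral in (5.1) equals $\mathcal K^{(k)}(0)\Phi+\mathcal K^{(k+1)}*\Phi$. The function $\mathcal K^{(k+1)}$ is bounded on $[0,\varepsilon]$, uniformly in $z_0$.

The left side of (5.1) vanishes for $z_0=T-\sigma$ or for $z_0=R$. Hence
$$|\Phi(\sigma)|\le C\int_0^\sigma|\Phi|+C\|\phi\|_\sigma^{1+\theta},$$
and Gronwall's inequality gives $\|\Phi\|_\sigma\le C\|\phi\|_\sigma^{1+\theta}$.

On the other hand, all derivatives of $\Phi$ are bounded on $(-\infty,\varepsilon]$. The Landau–Kolmogorov inequality on the half-line $(-\infty,\sigma]$ gives $\|\phi\|_\sigma\le C_\delta\|\Phi\|_\sigma^{1-\delta}$ for every $\delta\in(0,1)$. Choose $\delta$ with $(1+\theta)(1-\delta)>1$. Since $0<\|\phi\|_\sigma\to0$ as $\sigma\downarrow0$, the two estimates contradict each other. ∎

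*Proof of Theorem 3.* Let $h$ be smooth up to the boundary of $W_\varepsilon$, have compact support, and vanish for $t\le-R$. The wedges $W_\sigma$ are translates of one another. The Gagliardo–Nirenberg and energy inequalities therefore give
$$\sup_{W_\sigma}|\partial^\beta h|\le C_{h,\beta,\delta}\|h\|_{L^2(W_\sigma)}^{1-\delta},\qquad \|h\|_{L^2(W_\sigma)}\le C\|\Box h\|_{L^2(W_\sigma)}, \tag{5.2}$$
for every $\beta$ and $\delta\in(0,1)$, with constants independent of $\sigma$.

Write $h=\mathcal O(\gamma)$ if $\sup_{W_\sigma}|h|\le C_\delta\|f\|_\sigma^{\gamma-\delta}$ for every $\delta>0$ and all small $\sigma$. By (5.2), for functions $h$ as above, differentiation preserves $\mathcal O(\gamma)$, and $\Box h=\mathcal O(\gamma)$ implies $h=\mathcal O(\gamma)$.

The function $v_j=u_j-f(s)$ solves $\Box v_j=-\partial_t^{\,l}F_j(x,u_j)$. It has compact support in $W_\varepsilon$ by finite speed of propagation. Let $V(\sigma)=\sup_{W_\sigma}|v_j|$. By (5.2),
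$$V(\sigma)\le C_\delta\big(\|f\|_\sigma+V(\sigma)\big)^{2-\delta}.$$
Since $V(\sigma)\to0$, we can absorb the term in $V$ on the right. Thus $u_j=f(s)+\mathcal O(2)$.

Suppose the Taylor series first differ in degree $m$. Then
$$F_1(x,u)-F_2(x,u)=p(x)N(u)+O(|u|^{m+1}),\qquad p\ne0,$$
where $N(u)=u^m$ in the real case and $N(u)=|u|^{m-1}u$ in the complex case. The difference $w=u_1-u_2$ solves
$$\Box w=-\partial_t^{\,l}\Big[\big(F_1(x,u_1)-F_1(x,u_2)\big)+(F_1-F_2)(x,u_2)\Big].$$

If $w=\mathcal O(\gamma)$, the first term in the bracket is $\mathcal O(\gamma+1)$, and the second is $\mathcal O(m)$. Starting from $\gamma=2$ and iterating gives $w=\mathcal O(m)$. Consequently
$$\Box w=p(x)\phi(s)+\mathcal O(m+1),\qquad \phi=-\partial_s^{\,l}N(f).$$
For $\sigma\le1$, integration gives $\|\phi\|_\sigma\ge\|f\|_\sigma^m$. Lemma 5.1, with $\theta=1/(2m)$, yields $p=0$. This is a contradiction. ∎

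## 6. Proof of Theorem 4

The jump of $f$ gives the estimate up to compact terms. The leading edge then removes those terms.

Put $N(u)=|u|^2u$ and $\mathcal C=(-R,T)\times B$. Let $\mathcal C_\pm$ and $\Sigma_\pm$ be the parts of $\mathcal C$ and $\Sigma$ where $\pm(s-s_0)>0$. The vector fields $D=(\partial_y,\ \partial_t+\partial_z)$ are tangent to $\Gamma$ and annihilate $f(s)$, and
$$\Box=2D_n\partial_t-\sum_{i=1}^nD_i^2.$$
Constants below depend only on $f,R,T,A$.

### Step 1. Regularity

Let $v=u-f(s)$, so that $\Box v=-\alpha N(u)$. For $n\le3$, the forward solution of $\Box v=E$ satisfies
$$\|v(t)\|_\infty\le\int_{-R}^t(t-t')\|E(t')\|_\infty\,dt'. \tag{6.1}$$
So a bounded solution exists locally in time, and continues as long as it stays bounded.

We bound it as in [Jö]. The energy $\mathcal E=\int\big(\frac12|\nabla_{t,x}v|^2+\frac14\alpha|v|^4\big)dx$ satisfies
$$\mathcal E'\le C\int\alpha(1+|v|^2)|v_t|\,dx\le C(1+\mathcal E).$$
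If $n=2$, this bounds $v$ in every $L^p$ with $p<\infty$. The fundamental solution is locally in $L^{3/2}$, so $v$ is bounded.

If $n=3$, it bounds $\Box v$ in $L^2$. The energy flux then bounds the restriction of $v$ to each backward light cone in $H^1$, and hence in $L^6$. Kirchhoff's formula and $|x|^{-1}\in L^2_{\rm loc}$ show that $v$ is bounded.

Difference quotients, (6.1) and Gronwall's inequality now bound $D^\beta v$ in terms of $\|\alpha\|_{C^{|\beta|}}$. Next integrate
$$2D_n\partial_tv=\sum_iD_i^2v-\alpha N(u) \tag{6.2}$$
along $D_n$, starting from $t=-R$. This shows that every $D^\beta v$ is Lipschitz across $\Gamma$.

Differentiating (6.2) and using induction bounds $D^\beta\partial_t^jv$ on each side of $\Gamma$ in terms of $\|\alpha\|_{C^{|\beta|+2j}}$. So $u$ is smooth up to $\Gamma$ from each side, and its piecewise $C^2$ norm on $\{t\le T\}$ is at most $C$.

### Step 2. A lateral Cauchy estimate

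For $h\in H^2(\mathcal C_+)$, let
$$\mathcal D=\|\Box h\|_{L^2(\mathcal C_+)}+\|h\|_{L^2(\Sigma_+)}+\|\nabla_{t,x}h\|_{L^2(\Sigma_+)}.$$
We claim that
$$\|h\|_{H^1(\mathcal C_+)}+\|Dh\|_{L^2(\Gamma\cap\mathcal C)}\le C\mathcal D. \tag{6.3}$$

This is the classical multiplier argument. Put $t_1=s_0+R$, $e(t)=\frac12\int_B|\nabla_{t,x}h|^2dx$, and $e_*=\max_{[t_1,T]}e$. By the energy identity, the oscillation of $e$ on $[t_1,T]$ is at most $C\mathcal D(\mathcal D+\sqrt{e_*})$.

For $\mathcal M=x\cdot\nabla h+\frac{n-1}2h$ we have
$$\operatorname{Re}(\overline{\mathcal M}\,\Box h)=\tfrac12|\nabla_{t,x}h|^2+\partial_t\operatorname{Re}(\overline{\mathcal M}h_t)+\operatorname{div}\Big(\tfrac x2\big(|\nabla h|^2-|h_t|^2\big)-\operatorname{Re}(\overline{\mathcal M}\nabla h)\Big).$$
Expanding the square and integrating by parts gives $\|\mathcal M\|_{L^2(B)}\le R\|\nabla h\|_{L^2(B)}+C\mathcal D$. Integrating the identity over $(t_1,T)\times B$, we get
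$$(T-t_1)e_*\le2Re_*+C\mathcal D(\mathcal D+\sqrt{e_*}).$$
Since $T-t_1>2R$, it follows that $e_*\le C\mathcal D^2$. The energy inequality between $\Gamma$ and $t=t_1$, together with Poincaré's inequality, proves (6.3).

### Step 3. The estimate up to compact terms

Let $p=\alpha_1-\alpha_2$, $w=u_1-u_2$ and $h=\partial_tw$. Write $\|w\|_\Sigma$ for the sum on the right side of Theorem 4. Then
$$\Box w=-Vw-pN(u_2),\qquad V=\alpha_1\int_0^1N'(u_2+\theta w)\,d\theta, \tag{6.4}$$
where $V$ acts real-linearly. The energy inequality gives $\|w\|_{H^1(t<T)}\le C\|p\|_{L^2}$.

Extend $\partial_tN(u_2)$ from $\{x\in B,\ t<T,\ \pm(s-s_0)>0\}$ to a function $\chi_\pm$ on $\mathbb R\times B$. By Step 1, we can take $\chi_\pm$ uniformly bounded, uniformly Lipschitz, and zero for $t\le-R-1$.

Let $\zeta_\pm$ be the forward solution of $\Box\zeta_\pm=-p\chi_\pm$. Energy estimates for $\zeta_\pm$ and $\partial_t\zeta_\pm$, followed by the equation for $\Delta\zeta_\pm$, give $\|\zeta_\pm\|_{H^2(t<T)}\le C\|p\|_{L^2}$.

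On the corresponding side of $\Gamma$,
$$\Box(h-\zeta_\pm)=-\partial_t(Vw),\qquad \|\partial_t(Vw)\|_{L^2(\mathcal C_\pm)}\le C\|h\|_{L^2(\mathcal C)}.$$
Apply (6.3) to $h-\zeta_+$. Apply the energy inequality in $\{s<s_0,\ t<T\}$ to $h-\zeta_-$. This bounds both differences in $H^1(\mathcal C_\pm)$, and bounds their tangential derivatives on $\Gamma\cap\mathcal C$.

Taking the jump $[\,\cdot\,]$ of (6.4) across $\Gamma$ gives
$$2D_n[h]=-[V]w-p\,[N(u_2)].$$
The inequality $|N(a)-N(b)|\ge\frac14|a-b|^3$ shows that $|[N(u_2)]|\ge\frac14|f_0(s_0)|^3$. Also $\|w\|_{L^2(\Gamma\cap\mathcal C)}\le C\|h\|_{L^2(\mathcal C)}$. Using the trace theorem for $\zeta_\pm$, we conclude that
$$\|p\|_{L^2}+\sum_\pm\|h\|_{H^1(\mathcal C_\pm)}\le C\Big(\|w\|_\Sigma+\|h\|_{L^2(\mathcal C)}+\sum_\pm\|\zeta_\pm\|_{H^{7/4}(\mathcal C)}\Big). \tag{6.5}$$

### Step 4. Removing the compact terms

If the theorem fails, there is a sequence of pairs with $\|w\|_\Sigma/\|p\|_{L^2}\to0$. Divide $p,w,h,\zeta_\pm$ by the left side of (6.5). That side then equals $1$, and $\|w\|_\Sigma\to0$.

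By the Rellich and Arzelà–Ascoli theorems, we may pass to a subsequence along which:

- $p$ converges weakly in $L^2$, and $V$ converges weak-$*$ in $L^\infty$;
- $w$ converges weakly in $H^1$ and strongly in $L^2$;
- $h$ converges in $L^2(\mathcal C)$, and $\zeta_\pm$ converge in $H^{7/4}(\mathcal C)$;
- $u_2$ and $\chi_\pm$ converge uniformly for $x\in B$, $t\le T$.

Denote the limits by the same letters. They satisfy (6.4) and $\Box\zeta_\pm=-p\chi_\pm$, and $w=0$ on $\Sigma$. Uniqueness for the exterior Dirichlet problem gives $w=0$ for $|x|>R$. In particular, $w$ vanishes on the second set in (1.6).

For $\sigma<s_0$, apply (6.1) and Gronwall's inequality in $W_\sigma$. Uniformly along the sequence, we get $|u_j|\le C\|f\|_\sigma$ there. Hence $|u_j-f|\le C\|f\|_\sigma^3$ and $|V|\le C\|f\|_\sigma^2$ in $W_\sigma$. These bounds pass to the limit, and the energy inequality gives $\|w\|_{L^2(W_\sigma)}\le C\|f\|_\sigma^3$. Therefore, for $s<s_0$,
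$$\Box w=-p\,N(f_0(s))+E,\qquad \|E\|_{L^2(W_\sigma)}\le C\|f_0\|_\sigma^5=C\|N(f_0)\|_\sigma^{5/3}.$$

Lemma 5.1 gives $p=0$. Then the limits $w$, $h$ and $\zeta_\pm$ all vanish. So the right side of (6.5) tends to $0$ along the subsequence, while the left side equals $1$. This contradiction proves the theorem. ∎
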